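\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsthm,amsfonts}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\let\leq=\leqslant
\let\geq=\geqslant
\newcommand{\Z}{\mathbb Z}
\newcommand{\ad}{\operatorname{ad}}
\numberwithin{equation}{section}

\begin{document}
\title{Engel sequences and growth in compact groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We call a group weakly Engel-finite if for any two elements $x,g$ there is a positive integer $m$ such that the commutators $[...[[x,g^m],g^m],\dots ,g^m]$ take only finitely many values. (Engel groups, almost Engel groups, and periodic groups all have this property.)

We prove that a compact (Hausdorff) group is weakly Engel-finite if and only if it has a closed nilpotent normal subgroup with quotient of finite exponent. The same groups are characterized by growth: given a subexponential function $f$, any other compact group has a three-generator subgroup whose growth function exceeds $f$ infinitely often. If one can always take $m=1$, then the group is also an extension of a group of finite exponent by a nilpotent group. The proofs use Zelmanov's theorems on Lie algebras and periodic groups, and the Peng--Yang theorem that periodic compact groups have finite exponent.
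\end{abstract}
\maketitle

\section{Introduction}

The \emph{Engel sequence} of elements $x,g$ of a group is defined by $[x,{}_0g]=x$ and $[x,{}_{n+1}g]=[[x,{}_ng],g]$. In an Engel group all these sequences reach $1$. Compact Engel groups are locally nilpotent, by the theorems of Wilson and Zelmanov \cite{wi-ze} and Medvedev \cite{med}. (Compact groups are always assumed to be Hausdorff.) Khukhro and Shumyatsky \cite{ks18} considered almost Engel groups, in which, for each $g$, the Engel sequences of all the pairs $x,g$ end up in one finite set. They proved that a compact group of this kind is finite-by-(locally nilpotent).

Here we impose a condition on each sequence separately, and we also allow $g$ to be replaced by a power depending on $x$.

\begin{definition}
A group $G$ is \emph{Engel-finite} if the set $\{[x,{}_ng]\mid n\geq 0\}$ is finite for all $x,g\in G$. It is \emph{weakly Engel-finite} if for all $x,g\in G$ there is a positive integer $m=m(x,g)$ such that the set $\{[x,{}_ng^m]\mid n\geq 0\}$ is finite.
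\end{definition}

We determine the weakly Engel-finite compact groups, and show that they are separated from all other compact groups by a gap in growth. For a finite tuple $S$ of elements of a group, let $\beta_S(n)$ be the number of values of group words of length at most $n$ in $S$. A function $f:\mathbb N\to\mathbb N$ is \emph{subexponential} if $f(n)^{1/n}\to 1$.

\begin{theorem}\label{t-main}
The following conditions on a compact group $G$ are equivalent.
\begin{itemize}
\item[\rm (a)] $G$ is weakly Engel-finite.
\item[\rm (b)] Every abstract two-generator subgroup of $G$ is virtually nilpotent.
\item[\rm (c)] There is a subexponential function $f$ such that for every triple $S$ of elements of $G$ we have $\beta_S(n)\leq f(n)$ for all but finitely many $n$.
\item[\rm (d)] $G$ has a closed nilpotent normal subgroup $N$ such that $G/N$ has finite exponent.
\end{itemize}
\end{theorem}

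We say that a group as in (d) is \emph{nilpotent-by-(finite exponent)}. The group $G$ is not assumed to be finitely generated, and (a) and (b) involve no uniform bounds, whereas (d) provides one nilpotency class and one exponent for the whole group. Condition (c) holds, for example, if each three-generator subgroup has growth at most $\exp(n^\alpha)$ for some $\alpha<1$ depending on the subgroup. Thus, either all finitely generated subgroups of a compact group have polynomial growth, or no subexponential function bounds the growth of its three-generator subgroups. Compactness cannot be replaced by residual finiteness, since the first Grigorchuk group \cite{gri84} satisfies both (a) and (c).

For Engel-finite groups we obtain more.

\begin{theorem}\label{t-cyc}
The following conditions on a compact group $G$ are equivalent.
\begin{itemize}
\item[\rm (a)] $G$ is Engel-finite.
\item[\rm (b)] $G$ is nilpotent-by-(finite exponent) and has a closed normal subgroup $T$ of finite exponent such that $G/T$ is nilpotent.
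\item[\rm (c)] $G$ satisfies a law $[x,{}_ny]=[x,{}_{n+k}y]$ with $k\geq 1$.
\end{itemize}
\end{theorem}

Both theorems are derived from a result on \emph{restrained} groups, that is, groups in which for all $x,g$ the conjugates $x^{g^i}$, $i\in\Z$, generate a finitely generated abstract subgroup. (The term comes from \cite{kim-rh}.) Weakly Engel-finite groups are restrained, and so are groups without free subsemigroups of rank 2.

\begin{theorem}\label{t-res}
Let $G$ be a restrained compact group. Suppose that, for every prime $p$, every closed two-generator pro-$p$ subgroup of $G$ has finite rank. Then $G$ is nilpotent-by-(finite exponent).
\end{theorem}

We have not been able to remove the hypothesis on rank. In particular, we do not prove that a compact group violating the conditions of Theorem~\ref{t-main} contains a free subsemigroup, or a subgroup of exponential growth. Theorem~\ref{t-res} reduces these questions to two-generator pro-$p$ groups, where they are related to Shalev's conjecture on coset identities; see \cite{kotvw}.

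The closest earlier result is due to Bastos and Shumyatsky \cite{ba-sh}: a profinite group in which every element has a power that is an Engel element is locally virtually nilpotent. The conclusion (d) was obtained by Burns and Medvedev \cite{bu-me} for residually finite groups satisfying a suitable \emph{law}. Grigorchuk \cite{gri89} proved a gap theorem for residually-$p$ groups with the threshold $\exp(\sqrt n)$. Periodic compact groups are locally finite by the work of Wilson \cite{wil83} and Zelmanov \cite{zel92}, and Peng and Yang \cite{pe-ya} have recently proved that they have finite exponent. We use these theorems on periodic groups, as well as the Burns--Medvedev theorem, and do not give new proofs of them. The proofs depend on the classification of finite simple groups.

The Baire category theorem gives a relation on a pair of cosets of an open subgroup. The difficulty is that the coset representatives enter the linearized relation as coefficients. We deal with them in three ways. In Proposition~\ref{p-rank} a third generator is used to move the coset to the identity. In Lemma~\ref{l-null} the coefficients lie in the group ring of a virtually nilpotent group, to which the Nullstellensatz of Hall and Roseblade applies. In Lemma~\ref{l-copr} and Proposition~\ref{p-height} the representatives are chosen in a Hall subgroup acting coprimely.

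Elementary properties of restrained groups are collected in \S\,\ref{s-res}. Pro-$p$ groups are treated in \S\,\ref{s-p}, profinite groups in \S\,\ref{s-pf}, and the three theorems are proved in \S\,\ref{s-comp}.

Subgroups of compact groups are closed unless they are called abstract. This applies to $\langle X\rangle$, to commutator subgroups, to the terms $\gamma_i(G)$ of the lower central series, and to the subgroup $G^e$ generated by the $e$th powers. We write $F(G)$ for the largest normal pronilpotent subgroup of a profinite group $G$. Abelian normal subgroups and sections are often written additively, as right modules. Standard facts on coprime action and on Hall subgroups are used without reference, also for profinite groups.

\section{Properties of restrained groups}\label{s-res}

In the free group on $x,y$ put $x_i=x^{y^i}$. A \emph{monic relation of degree $n\geq 1$} is an equation
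\begin{equation}\label{e-monic}
x_n=u(x_0,\dots ,x_{n-1}),
\end{equation}
where $u$ is a group word. It is nontrivial, since the $x_i$ freely generate a free group. A group is restrained if and only if each pair $(x,g)$ of its elements satisfies some monic relation. (For sufficiency, use both $(x,g)$ and $(x,g^{-1})$.) This property passes to abstract subgroups and to quotients. The counting argument in the next lemma goes back to Milnor \cite{mil} and Rosenblatt \cite{ros74}.

\begin{lemma}\label{l-monic}
{\rm (a)} If $\beta_{(x,g)}(3n)<2^n$, then $(x,g)$ satisfies a monic relation of degree at most $n$.

{\rm (b)} A group is restrained if it satisfies condition {\rm (a)} or {\rm (c)} of Theorem~\ref{t-main}, or if it has no free subsemigroups of rank $2$.
\end{lemma}

\begin{proof}
(a) For $\varepsilon_i\in\{0,1\}$ the product
\begin{equation}\label{e-words}
(x^{g})^{\varepsilon_1}(x^{g^2})^{\varepsilon_2}\cdots (x^{g^n})^{\varepsilon_n}=(g^{-1}x^{\varepsilon_1})\cdots (g^{-1}x^{\varepsilon_n})g^n
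\end{equation}
has length at most $3n$. Hence two of these products coincide. If $k$ is the last index at which their exponents differ, then $x^{g^k}$ is a word in $x^g,\dots ,x^{g^{k-1}}$.

(b) Condition (c) is covered by part (a). If the semigroup generated by $s=g^{-1}$ and $t=g^{-1}x$ is not free, then two distinct positive words $v,w$ in $s,t$ have the same value. We can assume that they have equal length: otherwise one of the pairs $vsw,wsv$ and $vtw,wtv$ consists of distinct words. Thus two of the products \eqref{e-words} again coincide.

Finally, let $[x,{}_jh]=[x,{}_kh]$, where $h=g^m$ and $j<k$. Let $H_i$ be the abstract subgroup generated by $x,x^h,\dots ,x^{h^i}$. By induction, $[x,{}_ih]\in H_{i-1}x^{h^i}H_{i-1}$ for $i\geq 1$. Since $[x,{}_jh]\in H_{k-1}$, we obtain $x^{h^k}\in H_{k-1}$, which is a monic relation for $(x,g)$.
\end{proof}

We quote two theorems that are used throughout.

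\begin{theorem}[\cite{wil83,zel92,pe-ya}]\label{t-per}
A periodic compact group is profinite and locally finite, and has finite exponent.
\end{theorem}

\begin{theorem}[\cite{bu-me}]\label{t-bm}
Suppose that a law holds in none of the wreath products $C_p\wr\Z$, where $p$ is a prime. Then there are $c,e$ such that $\gamma_{c+1}(G^e)=1$ for every finite group $G$ satisfying this law.
\end{theorem}

Theorem~\ref{t-bm} applies to every monic relation, since such a relation fails on the standard generators of $C_p\wr\Z$.

\begin{lemma}\label{l-baire}
Let $G$ be a restrained compact group.

{\rm (a)} For any subgroups $X,Y$, some monic relation holds on a non-empty open subset of $X\times Y$.

{\rm (b)} If $G$ is a Cartesian product of profinite groups $G_i$, then there are $c,e$ such that $\gamma_{c+1}(G_i^e)=1$ for all but finitely many $i$.
\end{lemma}

\begin{proof}
There are countably many monic relations, and their solution sets are closed and cover $X\times Y$. So (a) follows from the Baire category theorem. In (b), a non-empty open subset of $G\times G$ projects onto $G_i\times G_i$ for almost all $i$. These $G_i$ satisfy one monic relation as a law, and Theorem~\ref{t-bm} applies.
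\end{proof}

For a word $w(x,y)$, define its Fox derivative $\partial w$ in the integral group ring of the free group by $\partial x=1$, $\partial y=0$, and $\partial(w_1w_2)=(\partial w_1)w_2+\partial w_2$. If $V$ is an abelian normal subgroup of a group containing $a$ and $g$, then
\begin{equation}\label{e-fox}
w(av,g)=w(a,g)\cdot\big(v\,\partial w(a,g)\big)\qquad\text{for }v\in V.
\end{equation}
Note that $\partial x_i=y^i$. Hence, if \eqref{e-monic} holds for $(av,g)$ for all $v\in V$, then
\begin{equation}\label{e-lin}
g^n=\sum_{i=0}^{n-1}g^i\,c_i(a,a^g,\dots ,a^{g^{n-1}})\qquad\text{on }V,
\end{equation}
where the $c_i$ are integral combinations of group words depending only on $u$. Similarly, if $(v,g)$ satisfies \eqref{e-monic} for one element $v\in V$, then $v\varphi(g)=0$ for a monic polynomial $\varphi\in\Z[X]$ of degree $n$.

\begin{lemma}\label{l-vand}
Let $V$ be a finite elementary abelian normal $q$-subgroup of a group $H$. Let $a,g,z\in H$, where $z$ commutes with $a$ and $g$ modulo $C_H(V)$. Suppose that a monic relation of degree $n$ holds for $(av,gz^s)$ for all $v\in V$ and $s\in\Z$. Then $z^{n!}$ acts unipotently on $V$.
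\end{lemma}

\begin{proof}
The action of $a^{(gz^s)^i}$ on $V$ does not depend on $s$. Hence \eqref{e-lin} gives $g^nz^{sn}=\sum_{i<n}g^ic_iz^{si}$ with operators $c_i$ independent of $s$. Let $U\ne 0$ be an eigenspace of $z$ in $V\otimes\overline{\mathbb F}_q$ with eigenvalue $\lambda$. It is invariant under $a$ and $g$. The polynomial $g^nX^n-\sum_{i<n}g^ic_iX^i$ with coefficients in $\operatorname{End}U$ has degree $n$ and vanishes at all powers of $\lambda$. Therefore $\lambda$ has order at most $n$.
\end{proof}

\section{Restrained pro-$p$ groups}\label{s-p}

We first show that the hypothesis on rank in Theorem~\ref{t-res} holds in the situation of Theorem~\ref{t-main}. The remainder of the section proves Theorem~\ref{t-res} for pro-$p$ groups.

\begin{proposition}\label{p-rank}
A two-generator pro-$p$ group $H=\langle a,b\rangle$ satisfying condition {\rm (a)} or {\rm (c)} of Theorem~\ref{t-main} has finite rank.
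\end{proposition}

\begin{proof}
Let $D_i$ be the terms of the Zassenhaus filtration of $H$, and let $L$ be the Lie subalgebra of $\bigoplus_i D_i/D_{i+1}$ generated by $D_1/D_2$. By Lemmas~\ref{l-monic} and~\ref{l-baire} the group $H$ satisfies a coset identity, so $L$ satisfies a polynomial identity by \cite[Theorem~1]{wi-ze}. It suffices to prove that every homogeneous element of $L$ is ad-nilpotent. Indeed, then $L$ is nilpotent by Zelmanov's theorem \cite{zel17}, and so $H$ is $p$-adic analytic by Lazard's theorem \cite{laz}, that is, $H$ has finite rank \cite{ddms}. Let $\bar g$ be the image of $g\in D_i$ in $D_i/D_{i+1}$. We can choose $g$ in the dense abstract subgroup $\Gamma$ generated by $a,b$.

Assume (a). Engel sequences in a pro-$p$ group converge to $1$, so for every $x\in H$ we have $[x,{}_ng^m]=1$ for some $m,n$. Write $m=p^rm'$ with $p\nmid m'$. The image of $g^m$ in $D_{ip^r}/D_{ip^r+1}$ acts on $L$ as $m'(\ad\bar g)^{p^r}$. Hence $(\ad\bar g)^{p^s}$ annihilates the images of $a$ and $b$ for large $s$. This map is a derivation, so it is zero on $L$.

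Assume (c). For each $k$, the set of $z\in H$ such that $\beta_{(a,b,z)}(n)\leq f(n)$ for all $n\geq k$ is closed, because an inequality between two word values is an open condition. By the Baire category theorem, for some $k$ this set contains a coset $cN$ of an open normal subgroup. By density we can take $c\in\Gamma$. Let $l$ exceed the lengths of $c$ and $g$ as words in $a,b$, and fix $n\geq k$ such that $f(3ln)<2^n$. For any $x\in N$, both $x$ and $g$ have length at most $l$ in the triple $(a,b,cx)$. By Lemma~\ref{l-monic}(a), the pair $(x,g)$ satisfies a monic relation of degree at most $n$.

Now let $j>ni$ be so large that $D_j\leq N$, and let $x\in D_j$. In the elementary abelian group $D_j/D_{2j}$ we obtain $x\varphi(g)=0$, where $\varphi$ is monic of degree at most $n$. Since $g$ acts unipotently, it follows that $x(g-1)^n=0$, that is, $[x,{}_ng]\in D_{2j}\leq D_{j+ni+1}$. Thus $(\ad\bar g)^n$ annihilates all components of $L$ of sufficiently large degree, and $\bar g$ is ad-nilpotent.
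\end{proof}

\begin{lemma}\label{l-anal}
A restrained pro-$p$ group of finite rank is virtually nilpotent.
\end{lemma}

\begin{proof}
Such a group is linear over $\mathbb Q_p$ by \cite[Theorem~7.19]{ddms}, so it has an open subgroup $U$ with connected Zariski closure. Every non-empty open subset of $U\times U$ is Zariski dense in $U\times U$. By Lemma~\ref{l-baire}(a), some monic relation is therefore a law of $U$. By Theorem~\ref{t-bm} some subgroup $U^e$ is nilpotent, and it is open because $U$ has finite rank.
\end{proof}

\begin{theorem}\label{t-p}
Let $G$ be a restrained pro-$p$ group all of whose two-generator subgroups have finite rank. Then $G$ is nilpotent-by-(finite exponent).
\end{theorem}

By a \emph{section} of $G$ we mean, until the end of \S\,\ref{s-p}, an abelian group $A/B$, where $B\leq A$ are open normal subgroups of $G$. Submodules of sections are again sections. In the next lemma, relations that persist on a coset produce crossed homomorphisms into sections. Peng and Yang use this device for finite subgroups in \cite[\S\,2.2]{pe-ya}.

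\begin{lemma}\label{l-null}
Under the hypotheses of Theorem~\ref{t-p}, for every $g\in G$ there are positive integers $m,n$ such that $(g^m-1)^n$ annihilates all sections of $G$.
\end{lemma}

\begin{proof}
By Lemma~\ref{l-anal}, for each $x\in G$ the abstract group generated by $x,g$ is virtually nilpotent, and hence finitely presented. There are only countably many finite presentations. By the Baire category theorem there are a virtually nilpotent group $\Gamma$ with generators $\xi,\eta$ and a coset $aN$ of an open normal subgroup such that all relations of $\Gamma$ hold for $(x,g)$ whenever $x\in aN$. Let $\Gamma_0$ be a nilpotent normal subgroup of finite index $m$ in $\Gamma$.

Let $J$ be the two-sided ideal of $\Z\Gamma$ generated by the elements $\partial r(\xi,\eta)$, where $r$ runs over all words with $r(\xi,\eta)=1$. Put $R=\Z\Gamma/J$. By \eqref{e-fox}, every section $A/B$ with $A\leq N$ is an $R$-module, with $\xi,\eta$ acting as $a,g$. Since $\Gamma$ is polycyclic-by-finite, $R$ is Noetherian, its simple modules are finite, and its Jacobson radical is nilpotent \cite{hall59,ros73}.

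We claim that $\eta^m$ acts trivially on every simple $R$-module $U$. Let bars denote images in $\operatorname{Aut}U$. We may assume that $\bar\Gamma_0\ne 1$. As a nilpotent normal subgroup of an irreducible group, $\bar\Gamma_0$ then has order coprime to $|U|$ and has no nonzero fixed points. Hence all complements of $U$ in $U\rtimes\bar\Gamma$ are conjugate. Since $J$ annihilates $U$, formula \eqref{e-fox} shows that for each $u\in U$ there is a homomorphism
$$
\Gamma\to U\rtimes\bar\Gamma,\qquad \xi\mapsto\bar\xi u,\quad \eta\mapsto\bar\eta .
$$
It is not surjective. Otherwise the image of $\Gamma_0$ would be a nilpotent normal subgroup and would centralize the minimal normal subgroup $U$. So the image of $\Gamma$ is a complement $\bar\Gamma^{\,t}$ with $t\in U$, whence $\bar\xi u=\bar\xi^{\,t}$ and $\bar\eta=\bar\eta^{\,t}$. Thus $t\in C_U(\bar\eta)$, and $t$ determines $u$. It follows that $C_U(\bar\eta)=U$, which proves the claim.

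Therefore $(\eta^m-1)^n=0$ in $R$ for some $n$, and $(g^m-1)^n$ annihilates the sections $A/B$ with $A\leq N$. If $k=|G:N|$, then $g^k-1$ maps an arbitrary section $A/B$ into $(A\cap N)B/B\cong (A\cap N)/(B\cap N)$. Hence $(g^{mk}-1)^{n+1}$ annihilates all sections.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t-p}]
For $r\geq 1$ let $K_r$ be the intersection of the centralizers of all sections of exponent dividing $p^r$. If $(h-1)^n=0$ on a group of exponent dividing $p^r$, then the binomial formula gives $h^{p^s}=1$ on that group for some $s$ depending only on $p,r,n$. Hence $G/K_r$ is periodic by Lemma~\ref{l-null}, and has finite exponent by Theorem~\ref{t-per}.

Let $g\in K_2$, let $m,n$ be given by Lemma~\ref{l-null}, and let $V$ be a section. We have $g^m-1=\sigma(g-1)$, where
$$
\sigma=m+\sum_{j\geq 1}\binom{m}{j+1}(g-1)^j .
$$
Here $V(g-1)^j\leq p^{2j}V$. Since $\binom m{j+1}=\frac m{j+1}\binom{m-1}j$, the $p$-part of $p^{2j}\binom m{j+1}$ is greater than that of $m$ for $j\geq 1$. Thus $v\sigma\in mv+pmV$ for all $v\in V$, whence $V\sigma=mV$. Consequently,
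$$
m^nV(g-1)^n=V\sigma^n(g-1)^n=0.
$$

Now apply the Baire category theorem to $K_2$. We obtain positive integers $e_1,n$, an element $b\in K_2$, and an open normal subgroup $N$ of $G$ such that, with $L=K_2\cap N$,
\begin{equation}\label{e-coset}
e_1(y-1)^n=0\quad\text{on all sections, for all }y\in bL .
\end{equation}

We remove $b$ by interpolation. Put $k=|G:N|$. Fix $z\in L$ and a section $V$, and consider the endomorphisms $P(t)=(b^tz-1)^n$ of $e_1V$ for integers $t\geq 0$. On $e_1V$ we have $b^t=\sum_{j<n}\binom tj(b-1)^j$ by \eqref{e-coset}. Hence $P(t)=\sum_{j<n^2}\binom tjP_j$ for some endomorphisms $P_j$. Moreover, $P(1+ki)=0$ for all $i\geq 0$, again by \eqref{e-coset}. By Lagrange's formula there are integers $e_2>0$ and $r_i$, depending only on $n$ and $k$, such that
$$
e_2Q(0)=\sum_{i<n^2}r_iQ(1+ki)
$$
for all rational polynomials $Q$ of degree less than $n^2$. Applying this to the polynomials $\binom tj$, we obtain $e_2P(0)=0$. Thus $e_1e_2(z-1)^n=0$ on all sections, for all $z\in L$.

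Crosby and Traustason \cite{cr-tr} proved that there are $c=c(n)$ and $e_3=e_3(n)$ with the following property. If $W$ is a normal subgroup of a nilpotent group $X$ and $[w,{}_nx]=1$ for all $w\in W$ and $x\in X$, then $W^{e_3}$ lies in the $c$th term of the upper central series of $X$. We apply this to $W=e_1e_2V$ and the finite $p$-group $X=W\rtimes L/C_L(W)$. It follows that for every section $V$, the section $[V,L,\dots ,L]$, with $L$ repeated $c$ times, has exponent dividing $e_1e_2e_3$. Choose $r\geq 1$ such that $p^r\geq e_1e_2e_3$ and put $M=L\cap K_r$. Then $G/M$ has finite exponent, and
\begin{equation}\label{e-stab}
[V,\underbrace{M,\dots ,M}_{c+1}]=0\qquad\text{for every section }V.
\end{equation}

In a finite quotient $\bar G$, let $V$ be maximal among the abelian normal subgroups of $\bar G$ contained in $\bar M$. Then $C_{\bar M}(V)=V$. By \eqref{e-stab} and the Three Subgroup Lemma, $\gamma_{c+1}(\bar M)$ centralizes $V$, so it lies in $V$. Applying \eqref{e-stab} again, we get $\gamma_{2c+2}(\bar M)=1$. Hence $M$ is nilpotent.
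\end{proof}

\section{Restrained profinite groups}\label{s-pf}

Throughout this section $G$ is a restrained profinite group whose Sylow subgroups are nilpotent-by-(finite exponent). These hypotheses are inherited by subgroups and quotients.

\begin{theorem}\label{t-pf}
The group $G$ is nilpotent-by-(finite exponent).
\end{theorem}

We call a Cartesian product of non-abelian finite simple groups \emph{semisimple}. We first treat groups having a finite normal series with pronilpotent or semisimple factors, and then show that $G$ has such a series.

\begin{lemma}\label{l-act}
Let $Q$ be a normal subgroup of $G$, and let $g\in G$.

{\rm (a)} If $Q$ is pronilpotent, then $Q\langle g^m\rangle$ is pronilpotent for some $m\geq 1$.

{\rm (b)} If $Q$ is semisimple, then $g^m$ centralizes $Q$ for some $m\geq 1$.
\end{lemma}

\begin{proof}
(a) We work modulo $\Phi(Q)$ and put $V=Q/\Phi(Q)$. By Lemma~\ref{l-baire}(a), a monic relation of some degree $n$ holds on $aV_0\times g^s\langle z\rangle$, where $a\in V$, the subgroup $V_0$ is open in $V$ and $g$-invariant, $s\in\Z$, and $z=g^k$ with $k\geq 1$. Replacing $k$ by a multiple, we can assume that $z$ centralizes $V/V_0$. Since $a$ centralizes $V$, Lemma~\ref{l-vand} shows that $h=z^{n!}$ acts unipotently on each Sylow subgroup of each finite $g$-invariant quotient of $V$. Hence, in any finite quotient of $G$, the element $h$ induces an automorphism of $p$-power order on the Sylow $p$-subgroup of the image of $Q$, for every $p$. So $Q\langle h\rangle$ is pronilpotent.

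(b) By Lemma~\ref{l-baire}(b) the simple factors of $Q$ have bounded exponent. By the classification they have bounded order. Choose one factor from each orbit of $g$ on the set of factors, and let $x\in Q$ have nontrivial coordinates exactly in the chosen factors. Let $(x,g)$ satisfy a monic relation of degree $n$. If some orbit had length greater than $n$, then in one of its factors $x^{g^n}$ would have a nontrivial coordinate, while $x,\dots ,x^{g^{n-1}}$ would not. This is impossible. So $g^{n!}$ normalizes every factor, and a further power centralizes them all.
\end{proof}

\begin{lemma}\label{l-series}
If $G$ has a finite normal series with pronilpotent or semisimple factors, then $G/F(G)$ is periodic.
\end{lemma}

\begin{proof}
We use induction on the length of the series. Let $Q$ be its lowest nontrivial term, and let $H/Q=F(G/Q)$. By induction $G/H$ is periodic, so it suffices to find a power of each $h\in H$ in $F(G)$. If $Q$ is pronilpotent, then so is some $Q\langle h^m\rangle$. The image of this subgroup in any finite quotient of $H$ is nilpotent and subnormal, so $h^m\in F(H)\leq F(G)$. If $Q$ is semisimple, then some $h^m$ lies in $C_H(Q)$. This subgroup is normal in $G$ and embeds in $H/Q$, so it is contained in $F(G)$.
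\end{proof}

\begin{lemma}\label{l-length}
{\rm (a)} For each prime $p$, the soluble subgroups of finite quotients of $G$ have bounded $p$-length.

{\rm (b)} If $G$ is prosoluble and $\pi$ is a finite set of primes, then $G$ has a finite characteristic series in which each factor is a pro-$\pi'$ group or a pro-$p$ group for some $p\in\pi$.
\end{lemma}

\begin{proof}
There are $c,e$ such that $\gamma_{c+1}(P^e)=1$ whenever $P$ is a quotient of a pro-$p$ subgroup of $G$. Let $X$ be a soluble subgroup of a finite quotient of $G$. Factoring out $O_{p'}(X)$, we can assume that $X/O_p(X)$ acts faithfully on $V=O_p(X)/\Phi(O_p(X))$. If $x$ lies in a Sylow $p$-subgroup $P$ of $X$, then $[O_p(X),x^e]\leq P^e$, so $(x^e-1)^{c+1}=0$ on $V$. Thus $P/O_p(X)$ has bounded exponent. This bounds the $p$-length, by \cite{ha-hi} for odd $p$ and by \cite{bry} for $p=2$.

In (b), part (a) gives for each $p$ a finite characteristic series with pro-$p$ and pro-$p'$ factors. We refine these series successively for the primes in $\pi$.
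\end{proof}

\begin{lemma}\label{l-copr}
Let $G=K\langle h\rangle$ be prosoluble, where $K$ is a normal pro-$\pi'$ subgroup and $\langle h\rangle$ is a pro-$\pi$ group. Then $h^m$ centralizes $K$ for some $m\geq 1$.
\end{lemma}

\begin{proof}
First suppose that $K$ has finite Fitting height, that is, a finite characteristic series with pronilpotent factors. By Lemma~\ref{l-act}(a) and coprimeness, a power of $h$ centralizes all the factors, and hence centralizes $K$.

In general, a monic relation of some degree $n$ holds on $aN\times h^s\langle z\rangle$, where $a\in K$, the subgroup $N$ is open in $K$ and normal in $G$, $s\in\Z$, and $z=h^k$ with $k\geq 1$. Let $\rho$ be the set of prime divisors of $|K:N|$, and let $R$ be an $h$-invariant Hall $\rho$-subgroup of $K$. Since $K=RN$, we can choose $a\in R$. By Lemma~\ref{l-length}(b), $R$ has finite Fitting height. By the first case we can therefore assume, replacing $k$ by a multiple, that $z$ centralizes $R$.

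The group $K$ has a finite characteristic series with pro-$\rho$ and pro-$\rho'$ factors. The pro-$\rho$ factors are covered by $R$, so they are centralized by $z$. Let $A/B$ be a pro-$\rho'$ factor; then $A\leq NB$. Let bars denote images in a finite quotient of $G/B$. The group $\bar R\langle\bar h\rangle$ acts coprimely on $\bar A$, so for each prime $q$ it normalizes a Sylow $q$-subgroup $Q$ of $\bar A$. As $Q\leq\bar N$ and $z$ commutes with $a$ and $h$, Lemma~\ref{l-vand} applies to $Q/\Phi(Q)$. So $z^{n!}$ acts on this group unipotently, and therefore trivially, by coprimeness. Hence $z^{n!}$ centralizes each $Q$, and thus $\bar A$. We conclude that $z^{n!}$ centralizes all factors of the series, and so centralizes $K$.
\end{proof}

\begin{proposition}\label{p-height}
If $G$ is prosoluble, then $G$ has finite Fitting height.
\end{proposition}

\begin{proof}
Let a monic relation $w=1$ hold on $aN\times bN$, where $N$ is an open normal subgroup, and let $\pi$ be the set of prime divisors of $|G:N|$. We can choose $a,b$ in one Hall $\pi$-subgroup, so that $H=\langle a,b\rangle$ is a pro-$\pi$ group. By Lemma~\ref{l-length}(b) it suffices to prove that each pro-$\pi'$ factor $K$ of a normal series of $G$ has finite Fitting height. Passing to a quotient, we can assume that $K$ is a normal subgroup. Then $K\leq N$.

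By Lemma~\ref{l-copr} the two-generator group $A=H/C_H(K)$ is periodic, so it is finite by Theorem~\ref{t-per}. For $x,y\in C_K(A)$ we have
$$
1=w(ax,by)=w(a,b)w(x,y)=w(x,y).
$$
Thus $w=1$ is a law of $C_K(A)$. By Theorem~\ref{t-bm} and the bounds of \cite{ha-hi,bry} for soluble groups of given exponent, the finite quotients of $C_K(A)$ have bounded Fitting height.

Thompson's theorem \cite{tho} states that if a finite soluble group $A$ acts coprimely on a finite soluble group $\bar K$, then the Fitting height of $\bar K$ is bounded in terms of $|A|$ and the Fitting height of $C_{\bar K}(A)$. For a finite $A$-invariant quotient $\bar K$ of $K$, the subgroup $C_{\bar K}(A)$ is the image of $C_K(A)$. Hence these quotients have bounded Fitting height, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t-pf}]
The nonsoluble length of a finite group is bounded in terms of the maximum $2$-length of its soluble subgroups \cite{ks15}. By Lemma~\ref{l-length}(a), the finite quotients of $G$ therefore have bounded nonsoluble length. By \cite[Lemmas~2 and~3]{wil83}, the group $G$ has a finite characteristic series with prosoluble or semisimple factors. Proposition~\ref{p-height} refines it to a series as in Lemma~\ref{l-series}. So $G/F(G)$ is periodic, and has finite exponent by Theorem~\ref{t-per}.

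The group $F(G)$ is the Cartesian product of its Sylow subgroups $F_p$. By Lemma~\ref{l-baire}(b) there are $c,e$ such that $\gamma_{c+1}(F_p^e)=1$ for almost all $p$. By the hypothesis on Sylow subgroups we can change $c,e$ so that this holds for all $p$. Then $F(G)^e$ is a nilpotent normal subgroup with quotient of finite exponent.
\end{proof}

\section{Restrained compact groups}\label{s-comp}

We are now ready to prove the theorems stated in the Introduction.

\begin{proof}[Proof of Theorem~\ref{t-res}]
Let $G_0$ be the identity component of $G$. The group $G_0/Z(G_0)$ is a Cartesian product of simple compact Lie groups \cite[Theorem~9.24]{h-m}. Each such Lie group contains a non-abelian free subgroup, which is not restrained. Hence $G_0$ is abelian. By Lee's supplement theorem \cite[Theorem~9.41]{h-m}, $G=G_0D$ for a profinite subgroup $D$. By Theorems~\ref{t-p} and~\ref{t-pf} applied to $D$, there is a nilpotent normal subgroup $M/G_0$ of $G/G_0$ such that $G/M$ has finite exponent.

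Fix $g\in G$. Each element of $G_0$ is annihilated by $\varphi(g)$ for some monic $\varphi\in\Z[X]$. By the Baire category theorem one of these kernels is open in $G_0$, and so equals $G_0$. The dual group $\widehat{G}_0$ is torsion-free, and the compact group $G$ has finite orbits on it. Thus $\widehat G_0\otimes\mathbb Q$ is a union of finite-dimensional subspaces on each of which $g$ acts with finite order. The eigenvalues of $g$ on these subspaces are roots of the fixed polynomial $\varphi$. Hence a power of $g$ centralizes $G_0$.

It follows that $G/C_G(G_0)$ is periodic, and so has finite exponent by Theorem~\ref{t-per}. The normal subgroup $N=M\cap C_G(G_0)$ is nilpotent, and $G/N$ has finite exponent.
\end{proof}

\begin{lemma}\label{l-free}
If a compact group $G$ is nilpotent-by-(finite exponent), then the free groups of finite rank in the variety generated by $G$ are virtually nilpotent.
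\end{lemma}

\begin{proof}
Let $N$ be a nilpotent normal subgroup with $G/N$ of finite exponent. Such a free group embeds in a Cartesian power $G^I$. The subgroup $N^I$ is nilpotent, and the compact group $(G/N)^I$ is periodic, hence locally finite by Theorem~\ref{t-per}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t-main}]
Assume (d). By Lemma~\ref{l-free} all abstract finitely generated subgroups of $G$ are virtually nilpotent, and so have polynomial growth. This gives (b) and (c). Next, (b) implies (a), since some power of $g$ lies in a nilpotent normal subgroup of the abstract group generated by $x,g$. Finally, if (a) or (c) holds, then $G$ satisfies the hypotheses of Theorem~\ref{t-res} by Lemma~\ref{l-monic} and Proposition~\ref{p-rank}. This gives (d).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t-cyc}]
Clearly, (c) implies (a). Assume (b), and let $F$ be the free group of rank $2$ in the variety generated by $G$. Some term $\gamma_c(F)$ has finite exponent. Since $F$ is finitely generated and virtually nilpotent by Lemma~\ref{l-free}, this term is finite. So the Engel sequence of the free generators has a repetition, which gives (c).

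Now assume (a). By Theorem~\ref{t-main} there is a nilpotent normal subgroup $N$ such that $G/N$ has finite exponent. Let $V$ be a factor of the lower central series of $N$. We claim that $[V,G]$ has finite exponent.

Fix $v\in V$ and $g\in G$. The element $g$ acts on $V$ with finite order. Let $U$ be the abstract subgroup generated by the conjugates $v^{g^i}$. If $g$ acts nontrivially on $U\otimes\mathbb C$, then some power $h$ of $g$ has an eigenvalue $\zeta$ of prime order on this space. By (a) we have $v(h-1)^n=v(h-1)^{n+k}$ for some $n$ and some $k\geq 1$, and the same equation then holds on all of $U$. Hence $|\zeta-1|=1$. This forces $\zeta$ to have order $6$, a contradiction. Therefore $v(g-1)$ has finite order.

So the compact group $V(g-1)$ is periodic, and has finite exponent. In other words, $G$ is the union of the ascending chain of subgroups $C_G(j!\,V)$, $j\geq 1$. By the Baire category theorem one of them is open, and then a later one equals $G$. This proves the claim.

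Thus $G$ has a finite normal series in which every factor is central or has finite exponent. It remains to move the factors of finite exponent to the bottom. Consider a central factor lying immediately below a factor of finite exponent. After passing to a quotient, these factors are $Z\leq Z(G)$ and $S/Z$, the latter of exponent $j$, say. Since $S/Z$ is locally finite, $S'$ has finite exponent by Mann's theorem \cite{mann}. Modulo $S'$ we have $[s,g]^j=[s^j,g]=1$ for all $s\in S$ and $g\in G$. So $[S,G]$ has finite exponent, while $S/[S,G]$ is central. Replacing $Z$ by $[S,G]$ interchanges the types of the two factors. After finitely many such steps we obtain the subgroup $T$.
\end{proof}

\begin{remark}
The classes considered here are distinct. An infinite Cartesian power of the symmetric group $S_3$ is Engel-finite, but it is not almost Engel. The group $\Z_p\rtimes C_2$, with $C_2$ acting by inversion, is weakly Engel-finite but not Engel-finite. The group $\mathbb F_p[[t]]\rtimes\Z_p$, with a generator of $\Z_p$ acting as multiplication by $1+t$, is (finite exponent)-by-abelian but not restrained. Hence neither half of condition (b) in Theorem~\ref{t-cyc} can be omitted.
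\end{remark}

\begin{thebibliography}{99}

\bibitem{ba-sh} R. Bastos and P. Shumyatsky, On profinite groups with Engel-like conditions, \emph{J.~Algebra} {\bf 427} (2015), 215--225.

\bibitem{bry} E. G. Bryukhanova, The 2-length and 2-period of a finite solvable group, \emph{Algebra Logic} {\bf 18} (1979), 5--20.

\bibitem{bu-me} R. G. Burns and Yu. Medvedev, Group laws implying virtual nilpotence, \emph{J.~Aust. Math. Soc.} {\bf 74} (2003), 295--312.

\bibitem{cr-tr} P. G. Crosby and G. Traustason, On right $n$-Engel subgroups, \emph{J.~Algebra} {\bf 324} (2010), 875--883.

\bibitem{ddms} J. D. Dixon, M. P. F. du Sautoy, A. Mann, and D. Segal, \emph{Analytic pro-$p$ groups}, 2nd ed., Cambridge Univ. Press, Cambridge, 1999.

\bibitem{gri84} R. I. Grigorchuk, Degrees of growth of finitely generated groups and the theory of invariant means, \emph{Izv. Akad. Nauk SSSR Ser. Mat.} {\bf 48} (1984), 939--985. (Russian)

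\bibitem{gri89} R. I. Grigorchuk, On the Hilbert--Poincar\'e series of graded algebras associated with groups, \emph{Mat. Sb.} {\bf 180} (1989), 207--225. (Russian)

\bibitem{hall59} P. Hall, On the finiteness of certain soluble groups, \emph{Proc. London Math. Soc. (3)} {\bf 9} (1959), 595--622.

\bibitem{ha-hi} P. Hall and G. Higman, On the $p$-length of $p$-soluble groups and reduction theorems for Burnside's problem, \emph{Proc. London Math. Soc. (3)} {\bf 6} (1956), 1--42.

\bibitem{h-m} K. H. Hofmann and S. A. Morris, \emph{The structure of compact groups}, De Gruyter, Berlin, 2006.

\bibitem{ks15} E. I. Khukhro and P. Shumyatsky, Nonsoluble and non-$p$-soluble length of finite groups, \emph{Israel J. Math.} {\bf 207} (2015), 507--525.

\bibitem{ks18} E. I. Khukhro and P. Shumyatsky, Almost Engel compact groups, \emph{J.~Algebra} {\bf 500} (2018), 439--456.

\bibitem{kim-rh} Y. K. Kim and A. H. Rhemtulla, Weak maximality condition and polycyclic groups, \emph{Proc. Amer. Math. Soc.} {\bf 123} (1995), 711--714.

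\bibitem{kotvw} S. Kionke, N. Otmen, T. Toti, M. Vannacci, and T. Weigel, On probabilistic identities and coset identities in pro-$p$ groups, preprint, 2025, arXiv:2507.19086.

\bibitem{laz} M. Lazard, Groupes analytiques $p$-adiques, \emph{Publ. Math. Inst. Hautes \'Etudes Sci.} {\bf 26} (1965), 389--603.

\bibitem{mann} A. Mann, The exponents of central factor and commutator groups, \emph{J.~Group Theory} {\bf 10} (2007), 435--436.

\bibitem{med} Yu. Medvedev, On compact Engel groups, \emph{Israel J. Math.} {\bf 135} (2003), 147--156.

\bibitem{mil} J. Milnor, Growth of finitely generated solvable groups, \emph{J.~Differential Geom.} {\bf 2} (1968), 447--449.

\bibitem{pe-ya} D. Peng and J. Yang, Finite exponent for periodic profinite groups, preprint, 2026, arXiv:2612.17142.

\bibitem{ros73} J. E. Roseblade, Group rings of polycyclic groups, \emph{J.~Pure Appl. Algebra} {\bf 3} (1973), 307--328.

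\bibitem{ros74} J. M. Rosenblatt, Invariant measures and growth conditions, \emph{Trans. Amer. Math. Soc.} {\bf 193} (1974), 33--53.

\bibitem{tho} J. G. Thompson, Automorphisms of solvable groups, \emph{J.~Algebra} {\bf 1} (1964), 259--267.

\bibitem{wil83} J. S. Wilson, On the structure of compact torsion groups, \emph{Monatsh. Math.} {\bf 96} (1983), 57--66.

\bibitem{wi-ze} J. S. Wilson and E. I. Zelmanov, Identities for Lie algebras of pro-$p$ groups, \emph{J.~Pure Appl. Algebra} {\bf 81} (1992), 103--109.

\bibitem{zel92} E. I. Zelmanov, On periodic compact groups, \emph{Israel J. Math.} {\bf 77} (1992), 83--95.

\bibitem{zel17} E. I. Zelmanov, Lie algebras and torsion groups with identity, \emph{J.~Comb. Algebra} {\bf 1} (2017), 289--340.

\end{thebibliography}
\end{document}
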